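\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\eref#1{$(\ref{#1})$}
\def\sref#1{\S$\ref{#1}$}
\def\lref#1{Lemma~$\ref{#1}$}
\def\tref#1{Theorem~$\ref{#1}$}
\def\cyref#1{Corollary~$\ref{#1}$}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\eps{\varepsilon}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}

\title{Prescribing the Commuting Pairs of a Quasigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-commuting graph of a quasigroup $(Q,*)$ has vertex set $Q$, with $x$ adjacent to $y$ when $x*y\ne y*x$. Allsop and Wanless determined how many edges this graph can have. We study which graphs occur. For fixed $\delta>0$ and large $n$, we prove that a graph of order $n$ whose non-zero degrees are all at least $\delta n$ is the non-commuting graph of a quasigroup if and only if it has an oriented cycle double cover. The same criterion holds for sparse graphs with enough isolated vertices. It follows that almost every graph is the non-commuting graph of a quasigroup. We also find the possible numbers of commuting pairs in loops of each large order.
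\end{abstract}

\section{Introduction}

A \emph{quasigroup} is a non-empty set $Q$ with a binary operation $*$ such that $x\mapsto a*x$ and $x\mapsto x*a$ are bijections for each $a\in Q$. A \emph{loop} is a quasigroup with a two-sided identity. All of our quasigroups are finite. We call $(x,y)\in Q^2$ a \emph{commuting pair} if $x*y=y*x$, and write $\C(Q)$ for the number of such pairs. The \emph{non-commuting graph} $\Gamma(Q)$ has vertex set $Q$ and an edge $xy$ whenever $x*y\ne y*x$. Thus
\begin{equation}\label{e:count}
\C(Q)=|Q|^2-2|E(\Gamma(Q))|.
\end{equation}
A graph $H$ is \emph{realisable} if $H=\Gamma(Q)$ for some quasigroup $Q$ on the vertex set of $H$.

In a non-abelian group at most $5/8$ of all pairs commute~\cite{Gus}. Quasigroups are far less constrained. Lycan showed that their proportion of commuting pairs can be any rational in $(0,1]$ (see~\cite{AW}), and Allsop and Wanless~\cite{AW} then found the possible values of $\C(Q)$ for each order. Put $\D(n)=\{n,n+2,\dots,n^2-6\}\cup\{n^2\}$.

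\begin{thm}[Allsop and Wanless]\label{t:AW}
A quasigroup of order $n$ with exactly $k$ commuting pairs exists if and only if $k\in\D(n)$ and $(n,k)\notin\{(4,10),(5,17)\}$.
\end{thm}

Our aim is to prescribe the commuting pairs themselves, rather than their number. Regard each edge of a graph as two opposite arcs. An \emph{oriented cycle double cover} (OCDC) is a partition of these arcs into directed cycles, each of length at least $3$. Every realisable graph has an OCDC (see \lref{l:nec}). Our main theorem says that for dense graphs there is no other obstruction.

\begin{thm}\label{t:dense}
For every $\delta>0$ there is an $n_0$ with the following property. Let $H$ be a graph of order $n\ge n_0$ in which every vertex is isolated or has degree at least $\delta n$. Then $H$ is realisable if and only if $H$ has an OCDC.
\end{thm}

We also prove a counterpart for sparse graphs. Logarithms are natural.

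\begin{thm}\label{t:sparse}
Let $n$ be sufficiently large. Let $H$ be a graph of order $n$ with maximum degree $\Delta\le n/(10^4\log n)$ and at least $6\Delta$ isolated vertices. Then $H$ is realisable if and only if $H$ has an OCDC.
\end{thm}

Some hypothesis on $H$ is needed. \lref{l:examples} gives two infinite families of graphs that have an OCDC but are not realisable, and the two smallest members of one family account for the exceptions in \tref{t:AW}.

A graph with an OCDC has no bridge. The converse is the orientable cycle double cover conjecture (see~\cite{Jae,Zha}). To our knowledge it remains open, although the unoriented version has recently been proved (see~\cite{Oum}). By \tref{t:sparse}, it is equivalent to the assertion that every bridgeless graph can be made realisable by adding isolated vertices. Known cases of the conjecture give the following unconditional result.

\begin{cor}\label{c:degree}
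For large $n$, a graph of order $n$ and minimum degree at least $n/5$ is realisable if and only if it has no bridge. In particular, every graph of order $n$ and minimum degree at least $\lfloor n/2\rfloor$ is realisable, and this last bound is best possible. The proportion of graphs on $\{1,\dots,n\}$ that are realisable tends to $1$.
\end{cor}

Counting edges recovers \tref{t:AW} for large $n$, and gives its analogue for loops.

\begin{cor}\label{c:loops}
For large $n$, a loop of order $n$ with exactly $k$ commuting pairs exists if and only if $k\in\D(n)$ and $k\ge3n-2$.
\end{cor}

Unlike \tref{t:AW}, our theorems concern only large orders, and we give no explicit value of $n_0$. We do not characterise realisability outside the two stated ranges of degrees.

Several of our ideas have precedents. Mahdian et al.~\cite{MMSST} related cycle double covers to a conjecture of Keedwell arising from Latin trades. Repairing a Latin square that is rich in $2\times2$ subsquares by local switches is a method of Chetwynd and H\"aggkvist, developed by Bartlett~\cite{Bar} and, for complete graphs, by Casselgren and Pham~\cite{CP}. The combination of a randomised algebraic construction, an approximate packing and random greedy repairs follows the philosophy of Keevash~\cite{Kee}.

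We collect definitions and known tools in \sref{s:LS}. In \sref{s:prelim} we construct the edge colouring on which \tref{t:dense} rests. The theorems and their corollaries are proved in \sref{s:main}.

\section{Background}\label{s:LS}

Let $V$ and $S$ be sets of size $n$. A \emph{Latin square} is an array $L$, with rows and columns indexed by $V$, in which every row and every column contains each \emph{symbol} of $S$ once. Any bijection from $S$ to $V$ turns $L$ into the Cayley table of a quasigroup. The non-commuting graph does not depend on the bijection, and we denote it by $\Gamma(L)$. An \emph{intercalate} is a $2\times2$ subarray containing only two symbols. \emph{Switching} it means exchanging those symbols in its four cells, which produces another Latin square.

Graphs are simple unless called multigraphs, and we often identify a graph with its edge set. A \emph{balanced labelling} of a multigraph gives a label to every arc, so that the two arcs of each edge have different labels, and each label enters each vertex as often as it leaves. The arcs with a given label then split into directed cycles. Hence a graph has a balanced labelling if and only if it has an OCDC. A balanced labelling remains balanced if vertices are identified and any resulting loop edges are deleted.

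\begin{lem}\label{l:nec}
Every realisable graph has an OCDC.
\end{lem}

\begin{proof}
Each symbol $s$ of a Latin square $L$ defines a permutation $\pi_s$ of $V$, where $\pi_s(x)=y$ if $L_{xy}=s$. In that case $(x,y)$ lies on a cycle of $\pi_s$ of length at least $3$ precisely when $L_{yx}\ne s$. These cycles, taken over all $s$, form an OCDC of $\Gamma(L)$.
\end{proof}

The graphs in the next lemma are planar, and their face boundaries provide OCDCs.

\begin{lem}\label{l:examples}
For $n\ge4$, a cycle of length $n-1$ together with an isolated vertex is not realisable. For odd $n\ge5$, the graph $K_{2,n-2}$ is not realisable.
\end{lem}

\begin{proof}
In the first case the two orientations of the cycle would belong to different permutations $\pi_s$. Both would fix the isolated vertex, putting two symbols in one cell. In the second case let $T$ be the part of size $n-2$. Every cycle of $\pi_s$ other than a fixed point meets $T$ in $0$ or $2$ vertices. As $|T|$ is odd, each of the $n$ symbols must occur in one of the $n-2$ diagonal cells indexed by $T$, which is impossible.
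\end{proof}

We will use four results from the literature. The first follows from work of Cruse~\cite{Cru}; see~\cite[Theorem~2.1]{AW}.

\begin{thm}\label{t:cruse}
If $h\le n/2$ is odd then some commutative quasigroup of order $n$ has a subquasigroup of order $h$.
\end{thm}

Catlin~\cite{Cat} showed that the graphs in the next theorem have a spanning closed trail. Such graphs have a nowhere-zero $4$-flow, and hence an OCDC (see~\cite{Zha}).

\begin{thm}\label{t:catlin}
For large $h$, every $2$-edge-connected graph of order $h$ and minimum degree at least $h/5$ has an OCDC.
\end{thm}

The third result is due to Chetwynd and Hilton~\cite{CH}.

\begin{thm}\label{t:CH}
A regular graph of even order $h$ and degree at least $6h/7$ decomposes into perfect matchings.
\end{thm}

The fourth is a special case of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}. The term $2\sqrt D$ makes the conclusion trivial for weight functions of total less than $2D^{3/2}$, and their theorem covers the others.

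\begin{thm}\label{t:EGJ}
Let $\theta>0$ and let $D$ be sufficiently large. Consider a $4$-uniform hypergraph with edge set $E$, where $|E|\le D^4$, each vertex is in at most $D$ edges, and each pair of vertices is in at most $\sqrt D$ edges. Given at most $D^2$ functions $\omega:E\to[0,2]$, there is a matching $M$ such that each of them satisfies
\[
\sum_{Z\in M}\omega(Z)\ge\frac{1-\theta}{D}\sum_{Z\in E}\omega(Z)-2\sqrt D.
\]
\end{thm}

We end this section with two standard probabilistic arguments. In the first, the probability space consists of a uniformly random bijection and further random variables, all independent. A \emph{coordinate} is one of these variables, or the value of the bijection at one point.

\begin{lem}\label{l:conc}
Let $X$ be a sum of $J$ terms with values in $[0,1]$. Suppose that each term depends on $O(1)$ coordinates and each coordinate affects $O(J/\sqrt n)$ terms. Then $|X-\EE X|\le Jn^{-1/5}$ with probability $1-\exp(-\Omega(n^{1/10}))$.
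\end{lem}

\begin{proof}
Let coordinate $i$ affect $c_i$ terms, and expose the coordinates in decreasing order of $c_i$. Two outcomes for a value of the bijection can be coupled by a transposition with a later point. So the $i$th martingale difference is at most $2c_i$ in absolute value. Since $\sum c_i^2\le\max c_i\sum c_i=O(J^2/\sqrt n)$, Azuma's inequality applies.
\end{proof}

In the second, we have a fixed finite sequence of \emph{tasks}. Each task has a fixed non-empty finite set of \emph{options}, and each option \emph{uses} at most $k$ edges of $K_n$. Which options are \emph{legal} may depend on the options chosen for earlier tasks.

\begin{lem}\label{l:greedy}
Fix $k,\beta,\rho>0$ and let $n$ be large. Let $\T$ be a family of at most $2n$ sets of at most $2n$ edges each. Call a set of edges small if it meets each member of $\T$ in at most $8\rho n/\beta$ edges. Suppose that
\begin{enumerate}[(a)]
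\item for each edge, the proportion of options using it, summed over all tasks, is at most $\rho$;
\item at least a proportion $\beta$ of the options for a task are legal, whenever the earlier choices were legal and together used a small set.
\end{enumerate}
Then legal options can be chosen for all tasks so that together they use a small set.
\end{lem}

\begin{proof}
Choose legal options uniformly at random, stopping if the set of used edges ceases to be small. Fix $T\in\T$ and let $X_i$ count the edges of $T$ used by task $i$, with $X_i=0$ if we have stopped. Given the past, $X_i$ has mean at most $\mu_i/\beta$, where $\mu_i$ is the mean over all options. By (a), $\sum\mu_i\le2\rho n$. As $e^z\le1+2z$ on $[0,1]$, we get $\EE\exp(\sum X_i/k)\le\exp(4\rho n/(\beta k))$. Hence $\sum X_i>8\rho n/\beta$ with probability at most $\exp(-4\rho n/(\beta k))$. A union bound over $\T$ finishes the proof.
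\end{proof}

\section{Preliminary results}\label{s:prelim}

Throughout this section $\delta\in(0,1)$ is fixed, $n$ is large, and $H$ is a graph on $V$ that has an OCDC and whose non-zero degrees are at least $\delta n$.

A $2$-coloured $4$-cycle in a proper edge colouring of $K_n$ corresponds to two intercalates in a symmetric array, each the transpose of the other. Switching just one of them makes the four edges non-commuting. We will therefore construct a colouring in which most of $H$ splits into $2$-coloured $4$-cycles, and which has enough other such cycles to allow repairs.

The first two lemmas will deal with the edges that are left over. The first is in the spirit of~\cite{LS}. Put $\tau=\delta^4/3$.

\begin{lem}\label{l:classes}
The non-isolated vertices of $H$ can be partitioned into at most $t=t(\delta)$ classes so that any two vertices in the same class are joined by at least $\tau n^3$ paths of length $4$.
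\end{lem}

\begin{proof}
Let $M$ be the adjacency matrix of $H$. For non-isolated $v$ put $f_v=M^2e_v/n^{3/2}$, where $e_v$ is the standard basis vector. The entries of $M^2e_v$ are at most $n$ and sum to at least $\delta^2n^2$, so $\delta^2\le\|f_v\|\le1$. Let $\theta=\delta^2/4$. The squares of the eigenvalues of $M/n$ sum to at most $1$, so the eigenvectors whose eigenvalues exceed $\theta$ in absolute value span a space $U$ of dimension at most $\theta^{-2}$. Since $\|Me_v/\sqrt n\|\le1$, each $f_v$ is within $\theta$ of its projection onto $U$.

Partition the unit ball of $U$ into at most $t(\delta)$ sets of diameter at most $2\theta$, and classify vertices by their projections. If $u$ and $v$ share a class then $\|f_u-f_v\|\le\delta^2$, whence $\langle f_u,f_v\rangle\ge\delta^4/2$. So at least $\delta^4n^3/2$ walks of length $4$ join $u$ to $v$. Only $O(n^2)$ of them are not paths.
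\end{proof}

For $J\subseteq H$ let $\overline J$ be the multigraph obtained by identifying each class to a single vertex.

\begin{lem}\label{l:F}
There is a set $F$ of at most $k_0=k_0(\delta)$ edges of $H$ such that $\overline F$ has a balanced labelling and all degrees in $\overline{H\setminus F}$ are even.
\end{lem}

\begin{proof}
Describe a loopless multigraph on $t$ labelled vertices by its vector of edge multiplicities. By Dickson's lemma, any set of non-negative integer vectors of fixed length has finitely many minimal elements. For each pattern of parities, apply this to the vectors with that pattern whose multigraphs have a balanced labelling. Let $k_0$ bound the number of edges in all the resulting minimal multigraphs. With its loop edges deleted, $\overline H$ has a balanced labelling. So it contains one of the minimal multigraphs with the same parities, and we take $F$ to be a corresponding set of edges.
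\end{proof}

We now fix constants that depend only on $\delta$:
\[
\ell=9\max\{k_0,t\},\qquad\alpha=10^{-12}\min\{\tau,1/\ell\},\qquad\gamma_1=\alpha\delta^2/10,\qquad\gamma=2^{-22}\gamma_1^4.
\]
Suppose that $Y$ is a set of vertices, each of degree at least $\delta n/2$ in some graph on at most $n$ vertices. By Cauchy--Schwarz, the number of walks $yzy'$ with $y,y'\in Y$ is at least
\begin{equation}\label{e:walks}
\delta^2|Y|^2n/4.
\end{equation}

\begin{lem}\label{l:core}
There is a subgraph $R$ of $H$ such that $H\setminus R$ has maximum degree at most $\alpha n$, and the ends of each edge of $R$ are joined by at least $\gamma_1n^2$ paths of length $3$ whose edges each lie in at least $\gamma_1n^2$ four-cycles of $H$.
\end{lem}

\begin{proof}
For $J\subseteq H$ let $J^*$ consist of the edges that lie in at least $\gamma_1n^2$ four-cycles of $J$. Suppose that $H\setminus J$ has maximum degree at most $\delta n/2$, and let $Y$ be the neighbourhood of a vertex $x$ in $J\setminus J^*$. If $|Y|\ge\alpha n/2$ then, by \eref{e:walks}, some $y\in Y$ starts at least $\alpha\delta^2n^2/8$ walks $yzy'x$ in $J$. All but $2n$ of these are paths, contrary to $xy\notin J^*$. Thus $J\setminus J^*$ has maximum degree less than $\alpha n/2$. Apply this twice and take $R=(H^*)^*$.
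\end{proof}

A $4$-cycle is \emph{pure} if it lies in $R$. Given a weighting $w$ of the $4$-cycles of $H$, let $w(e)$ be the total weight of those containing the edge $e$, and let $w_R(e)$ be the total weight of the pure ones containing $e$.

\begin{lem}\label{l:weights}
Let $0<\eps\le\alpha$. For some $K=K(\delta,\eps)$ there is a weighting with values in $[0,K/n^2]$ such that $w(e)\le1$ for all $e\in H$, and each vertex $x$ satisfies
\begin{equation}\label{e:deficit}
\sum_{e\in H,\ e\ni x}(1-w(e))\le\eps n\qquad\text{and}\qquad\sum_{e\in H,\ e\ni x}(1-w_R(e))\le2\alpha n.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\eps/4$ and $K_2=100/(\delta\eta)^2$, and let $K_1$ be a large constant. Consider weightings $w_1$ of the $4$-cycles lying in $R$ or in $H\setminus R$, with values in $[0,K_1/n^2]$ and with $w_1(e)\le1-\eta$ for all $e$. Take one of maximum total weight, and let $U$ consist of the edges with $w_1(e)<1-\eta$. Every $4$-cycle in $U\cap R$ or in $U\setminus R$ has weight $K_1/n^2$, so there are at most $n^4/K_1$ of them. A graph with $q$ edges on $n$ vertices has at least $(2q/n)^4$ closed walks of length $4$, so $|U|\le2K_1^{-1/4}n^2$. Let $X$ be the set of vertices of degree more than $\eta n$ in $U$. We choose $K_1$ large enough that $|X|\le\eta n/(2K_2)$.

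For each $x\in X$ consider the $4$-cycles $xyzy'$ of $H$ such that $yzy'$ is a path in $R-X$, and $xy$ and $xy'$ are both in $R$ or both outside $R$. Give them a weighting $w_x$ of maximum total weight, subject to the values lying in $[0,K_2/n^2]$ and to $w_1(e)+w_x(e)\le1$ for all edges $e$ at $x$. Let $Y$ be the set of $y\notin X$ such that $xy\in R$ and this inequality is strict for $xy$. If $|Y|\ge\eta n$ then \eref{e:walks}, applied in $R-X$, gives at least $\delta^2\eta^2n^3/9$ cycles of weight $K_2/n^2$. This is impossible, since $w_x$ has total weight at most $n$. So $|Y|<\eta n$, and the same argument applies to the edges $xy\in H\setminus R$.

Put $w=w_1+\sum_{x\in X}w_x$ and $K=K_1+K_2$. An edge that meets $X$ receives weight from at most one $w_x$. Any other edge receives at most $2K_2|X|/n\le\eta$ from all of the $w_x$ together. Hence $w(e)\le1$. The first sum in \eref{e:deficit} is at most $2\eta n$ if $x\notin X$, and at most $2\eta n+|X|\le3\eta n$ if $x\in X$. Finally, $w(e)-w_R(e)\le\eta$ for $e\in R$, so the second sum is at most $(\alpha+4\eta)n$.
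\end{proof}

We need some terminology for a proper colouring $B$ of some of the edges of the complete graph on $V$, with colours from $S$. If $p$ is on an edge of colour $s$, write $p^s$ for the other end. Otherwise $p$ \emph{misses} $s$. The \emph{line} of a vertex is the set of all edges at that vertex, and the \emph{line} of a colour is the set of edges of that colour. A set of edges is \emph{$\theta$-sparse} if it has at most $\theta n$ edges on every line. For each edge $pq$, one of the cells $(p,q)$ and $(q,p)$ will be declared \emph{upper} and the other \emph{lower}.

Write $Z(p,q,s)$ for the $4$-cycle $p\,q\,q^s\,p^s$, and $I(p,q,s)$ for the set of cells $\{p,q^s\}\times\{q,p^s\}$. This set contains one cell for each edge of the cycle. A \emph{$(u,v,b,c)$-link} is a pair $(p,q)$ such that the ten vertices
\[
u,\ v,\ p,\ q,\ u^c,\ v^c,\ p^c,\ q^c,\ p^b,\ q^b
\]
exist and are distinct, and the cycles
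\begin{equation}\label{e:link}
Z(u,p,c),\qquad Z(q,p,b),\qquad Z(q,v,c)
\end{equation}
are all $2$-coloured. The edges of the link are the twelve edges of these cycles, and its \emph{spine} is the path $upqv$. It is a \emph{lower link} if its edges lie in $H$ and all cells of $I(u,p,c)$, $I(q,p,b)$ and $I(q,v,c)$ are lower.

\begin{lem}\label{l:spread}
Fix $u$, $v$ and $b$, and choose $(c,p,q)\in S\times V^2$ uniformly. Let $E$ consist of those edges in \eref{e:link} whose ends exist and are distinct. A given edge is in $E$ with probability at most $24/n$ if it is on the line of $u$, $v$ or $b$, and at most $24/n^2$ otherwise. In particular, $E$ meets a given $\theta$-sparse set with probability at most $100\theta$.
\end{lem}

\begin{proof}
The edges $up$, $uu^c$, $vq$, $vv^c$, $pp^b$ and $qq^b$ are on the three named lines. Prescribing one of them leaves at most two values for one of $c,p,q$. Prescribing one of $pp^c$, $u^cp^c$, $qq^c$, $v^cq^c$, $pq$ and $p^bq^b$ leaves at most two values for a pair of these variables.
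\end{proof}

We can now construct the colouring.

\begin{lem}\label{l:base}
Fix $\eps\in(0,\alpha]$. There are a proper partial edge colouring $B$, a choice of upper cells, and a family of edge-disjoint $2$-coloured $4$-cycles of $H$, called the packed cycles, with the following properties.
\begin{enumerate}[(i)]
\item Each vertex misses $O(\sqrt n)$ colours, and each colour is missed by $O(\sqrt n)$ vertices.
\item For all distinct $u,v\in V$ and all $b\in S$, all but $O(\sqrt n)$ colours $c$ admit at least $n^2/600$ different $(u,v,b,c)$-links.
\item For all $xy\in R$ and $b\in S$, there are at least $\gamma n^3$ triples $(c,p,q)$ for which $(p,q)$ is a lower $(x,y,b,c)$-link.
\item For each packed cycle, one of its two intercalates consists of upper cells.
\item The edges of $H$ in no packed cycle form a $2\eps$-sparse set. The edges of $H$ in no pure packed cycle form a $3\alpha$-sparse set.
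\end{enumerate}
\end{lem}

\begin{proof}
We apply \lref{l:conc} to polynomially many sums, so we may assume that all of them are concentrated.

\emph{The colouring.} Let $A$ be an elementary abelian $2$-group with $\sqrt n\le|A|<2\sqrt n$. Put $m=\lceil n/(|A|-1)\rceil$ and $W=A\times\Z_m$, so that $N=|W|=n+O(\sqrt n)$. Identify $S$ with a subset of $(A\setminus\{0\})\times\Z_m$. For each ordered pair of distinct $g,h\in A$ choose a sign $\sigma_{gh}\in\{1,-1\}$, uniformly and independently. Give the edge joining $(g,i)$ to $(h,j)$ the colour
\[
(g+h,\ \sigma_{gh}i+\sigma_{hg}j),
\]
provided that this lies in $S$. The \emph{direction} of this edge is $g+h$, and its signs are $\sigma_{gh}$ and $\sigma_{hg}$. Edges of direction $0$ are left uncoloured. Every point of $W$ is on exactly one edge of each colour in $S$.

Let $s=(s_1,s_2)\in S$ and suppose that the direction of $pq$ is neither $0$ nor $s_1$. Write $p=(g,i)$, $q=(h,j)$, $q^s=(g',i')$ and $p^s=(h',j')$. Then $g,h,g',h'$ are distinct, do not depend on the signs, and satisfy $g+h=g'+h'$. Call $Z(p,q,s)$ \emph{alternating} if
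\begin{equation}\label{e:signs}
\sigma_{gh}\sigma_{gh'}=-\sigma_{hg}\sigma_{hg'}=\sigma_{g'h}\sigma_{g'h'}=-\sigma_{h'g'}\sigma_{h'g}.
\end{equation}
We have $\sigma_{gh'}i+\sigma_{h'g}j'=s_2=\sigma_{hg'}j+\sigma_{g'h}i'$. Multiplying by the common value in \eref{e:signs} and rearranging gives $\sigma_{gh}i+\sigma_{hg}j=\sigma_{g'h'}i'+\sigma_{h'g'}j'$. So an alternating cycle is $2$-coloured whenever $pq$ is coloured. Either pair of opposite edges contributes one sign to each of the four products in \eref{e:signs}. Thus the cycle is alternating with probability $1/8$, even when all signs but those of one such pair are given.

Fix a coloured edge $pq$ and condition on its signs. Any other sign affects whether $Z(p,q,s)$ is alternating for only $O(m)$ colours $s$. By \lref{l:conc}, every coloured edge lies in $(1/8+o(1))n$ alternating cycles.

Next fix distinct $u,v\in W$ and distinct $b,c\in S$, and condition on the signs of $uu^c$ and $vv^c$. For all but $O(n^{3/2})$ pairs $(p,q)\in W^2$, the directions of $up$, $pq$ and $qv$ differ from each other, from $0$, and from the first coordinates of $b$ and $c$. For such a pair the cycles in \eref{e:link} are all alternating with probability $8^{-3}$, because each has a pair of opposite edges whose direction occurs nowhere else among the twelve edges. Each unconditioned sign affects $O(n^{3/2})$ pairs. Moreover, if $u^c\ne v$ then, whatever the signs, only $O(n^{3/2})$ pairs give a repeated vertex or an uncoloured edge on the spine. So we may fix the signs such that $W$ has $(1/512+o(1))n^2$ different $(u,v,b,c)$-links whenever $u\ne v$, $b\ne c$ and $u^c\ne v$.

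\emph{Placing $H$.} Add $N-n$ isolated dummy vertices to $H$, and place the vertices on the points of $W$ by a uniformly random bijection. Let $B$ be the colouring induced on $V$. Choose the upper cell of each edge on $W$ uniformly and independently. Properties (i) and (ii) hold for every placement. Indeed, $u^c$ or $v^c$ is a dummy for only $O(\sqrt n)$ colours $c$, and for any other $c$ only $O(n^{3/2})$ links contain a dummy.

For (iii), condition on the positions of $x$ and $y$. There are $(1/512+o(1))n^3$ triples $(c,p,q)$ giving links in $W$. The other eight points of such a link receive a uniformly random sequence of distinct vertices. By \lref{l:core}, its twelve edges lie in $H$ with probability at least $\gamma_1^4-o(1)$. Independently, its twelve cells are lower with probability $2^{-12}$. Every point other than $x$ and $y$ is in $O(n^2)$ of these links, and hence so is every edge. Now (iii) follows from \lref{l:conc}.

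\emph{The packing.} Take $w$ and $K$ from \lref{l:weights}, and give each $4$-cycle $Z$ on $W$ an independent uniform variable $\xi_Z\in[0,1]$. Form a hypergraph whose vertices are the edges of $H$. Its hyperedges are the alternating $2$-coloured cycles $Z$ that lie in $H$, have an intercalate of upper cells, and satisfy $\xi_Z\le w(Z)n^2/K$. Two edges of $H$ are in at most two common hyperedges.

Fix $e\in H$. Condition on the positions of its ends and on its upper cell, and suppose that $e$ is coloured. Each of the $(1/8+o(1))n$ alternating cycles through $e$ is a hyperedge with probability
\[
\frac18\cdot\frac{w(e)}{(N-2)(N-3)}\cdot\frac{n^2}{K},
\]
and each point not on $e$ is in at most two of them. Put $D_0=n/(64K)$. By \lref{l:conc}, $e$ is in $(w(e)+o(1))D_0$ hyperedges. Likewise it is in $(w_R(e)+o(1))D_0$ pure hyperedges. Uncoloured edges are in none, but each vertex is on only $O(\sqrt n)$ uncoloured edges.

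For each line $\Lambda$ take the weight function $Z\mapsto|Z\cap\Lambda|$, and also the function that agrees with it on pure cycles and vanishes elsewhere. Let the packed cycles be the matching given by \tref{t:EGJ}, with $D=(1+o(1))D_0$ and $\theta=o(1)$. Then (iv) holds. The two sets in (v) meet $\Lambda$ in at most
\[
\sum_{e\in H\cap\Lambda}(1-w(e))+o(n)\qquad\text{and}\qquad\sum_{e\in H\cap\Lambda}(1-w_R(e))+o(n)
\]
edges, respectively. For the line of a vertex these sums are bounded in \eref{e:deficit}. A colour class is a fixed perfect matching of $W$, so for the line of a colour \eref{e:deficit} shows that their means over the placement are at most $\eps n$ and $2\alpha n$. By \lref{l:conc} they are within $o(n)$ of their means. This proves (v).
\end{proof}

\section{Main results}\label{s:main}

By \lref{l:nec}, it remains to construct a Latin square $L$ with $\Gamma(L)=H$ when $H$ has an OCDC and satisfies the hypotheses of \tref{t:dense} or \tref{t:sparse}.

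\subsection{Proof of \tref{t:dense}}

We keep the notation of \sref{s:prelim}. Constants implied by $O(\cdot)$ depend only on $\delta$. We take $\eps$ sufficiently small in terms of $\delta$, and then $n$ sufficiently large.

Apply \lref{l:base}, and remove from the family of packed cycles the at most $k_0$ that meet $F$. Let $H_0$ be the set of edges of $H$ that are now in no packed cycle. Call an edge of $H$ \emph{frozen} if it is in no pure packed cycle. Then $F\subseteq H_0$, the set $H_0$ is $3\eps$-sparse, and the frozen edges form a $4\alpha$-sparse set containing $H_0$. Lines, links and the notation $p^s$ always refer to the original colouring $B$.

For a set $X$ of edges, let $X^+$ be the union of $X$ and the packed cycles that meet it. A packed cycle meets a line $\Lambda$ in $0$ or $2$ edges, so $|\Lambda^+|\le2n$. Call $X$ \emph{light} if $|X\cap\Lambda^+|=O(\eps n)$ for every line $\Lambda$. If $X$ is light then $X^+$ is $O(\eps)$-sparse. The set $H_0$ is light, since it meets no packed cycle.

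We will apply \lref{l:greedy} five times. Each time $\T$ consists of the sets $\Lambda^+$, we have $\rho=O(\eps)$, and $k$ and $\beta$ depend only on $\delta$. Hence the set of all edges used so far is always light. An edge is \emph{fresh} if it is not frozen and has not yet been used. The edges that are not fresh always form a $5\alpha$-sparse set.

\subsubsection{Covering the leftover edges}

By \lref{l:F}, and because we have removed only cycles from $H\setminus F$, all degrees in $\overline{H_0\setminus F}$ are even. Decompose this multigraph into cycles, allowing lengths $1$ and $2$. These cycles and $F$ partition $H_0$ into \emph{pieces} $J$, each having at most $\ell/9$ edges and a balanced labelling of $\overline J$.

For each piece, label and class, match the arcs with that label whose heads are in the class to those whose tails are in the class. Whenever a matched head $u$ and tail $v$ differ, create a task of joining $u$ to $v$ by a path of length $4$. The options are the triples of internal vertices, and an option uses the edges of the resulting walk. It is legal if it gives a path of fresh edges of $H$. Each vertex is an end in $O(\eps n)$ tasks, so condition (a) of \lref{l:greedy} holds. By \lref{l:classes} the proportion of legal options is at least $\tau-20\alpha\ge\tau/2$. So all the paths can be found.

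Add to each piece its paths. Give the arcs of a path from $u$ to $v$ the label for which it was created, and give all reverse arcs one new label. Each old label is now balanced at every vertex of $V$. So is the new label, because each vertex is the head of as many arcs of the original piece as it is the tail of. Each enlarged piece has at most $\ell$ edges. Hence their union $H_1$ is light, satisfies $H_0\subseteq H_1\subseteq H$, and has an OCDC whose cycles have length at most $\ell$.

We next give each cycle $C$ of this OCDC a symbol. The option $s\in S$ uses the existing edges $vv^s$ with $v$ on $C$. It is legal if none of these edges is frozen and $s$ has not been given to an earlier cycle sharing a vertex with $C$. Each vertex is on $O(\eps n)$ cycles. So condition (a) holds, and the proportion of legal options is at least $1-\ell(4\alpha+O(\eps))\ge1/2$. Apply \lref{l:greedy}. Let $n_s$ be the number of vertices on cycles with symbol $s$. Each such vertex misses $s$ or is on a used edge of colour $s$, so $n_s=O(\eps n)$.

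\subsubsection{Filling the diagonal}

Since $\sum n_s=2|H_1|$, the number of $s$ for which $n-n_s$ is odd has the same parity as $n$. So there are integers $\lambda_s\in\{0,1,2,3\}$ with $\lambda_s\equiv n-n_s\bmod2$ and $\sum\lambda_s=n$. Take $\lambda_s$ tokens bearing each symbol $s$. Allow a vertex $v$ to take such a token unless $v$ is on a cycle with symbol $s$ or $vv^s$ is frozen. Each vertex and each token is in at most $n/10$ forbidden pairs. By Hall's theorem there is an allowed bijection between vertices and tokens. Choose one uniformly at random. If $v$ takes a token bearing $s$, put $s$ in cell $(v,v)$ and regard the edge $vv^s$, if it exists, as used.

We check that these edges can be assumed to form a light set. Condition on the tokens of at most $\sqrt n$ vertices. If another vertex $v$ holds a given token, then it can exchange tokens with at least $n/2$ unconditioned vertices to give an allowed bijection, from which the original can be recovered. So $v$ holds that token with conditional probability at most $2/n$. At most $12n$ pairs of a vertex and a token use an edge of a given $\Lambda^+$. With $j=\lfloor\sqrt n\rfloor$, the probability that at least $j$ of them occur is at most $\binom{12n}{j}(2/n)^j\le24^j/j!=o(1/n)$. A union bound gives the claim.

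\subsubsection{Completing the square}

Remove the colours from all edges of $H_1$ and all edges used so far. A \emph{gap} is an uncoloured edge outside $H_1$. A symbol is \emph{present} at $v$ if it is the symbol of a cycle through $v$, the entry in cell $(v,v)$, or the current colour of an edge at $v$. Otherwise it is \emph{absent}. By construction no symbol is present twice at a vertex. Hence the number of symbols absent at $v$ equals the number of gaps at $v$, and this is $O(\eps n)$. Each symbol is absent at $O(\eps n)$ vertices, and the number of these is even by our choice of $\lambda_s$.

At each vertex, assign the absent symbols bijectively to the ends of the gaps there. If both ends of a gap receive the same symbol, colour the gap with it. View every remaining gap as an edge joining its two symbols. This gives a multigraph on $S$ whose degrees are even and $O(\eps n)$. Decompose it into cycles.

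We divide the interior of each of these cycles into faces by adding \emph{chords}. A cycle of length $2$ receives one chord. A longer cycle receives a chord parallel to each edge, and the polygon formed by these chords is triangulated in a zigzag. Every face then has two or three sides, at most one of which is an original edge. Every original edge borders one face, every chord borders two, and every vertex of the cycle is on at most four of its chords.

For a chord joining symbols $a$ and $b$, create a task whose option $z\in V$ uses $zz^a$ and $zz^b$. The option is legal if both edges exist and are fresh, and $z$, $z^a$ and $z^b$ avoid the at most twelve vertices already associated with the other sides of the two faces. Each symbol is on $O(\eps n)$ chords, so condition (a) holds. At least half of the options are legal, so \lref{l:greedy} applies. For each chord, uncolour the two chosen edges. On $zz^a$ assign $b$ to $z$ and $a$ to $z^a$. On $zz^b$ assign $a$ to $z$ and $b$ to $z^b$. Give one of these new gaps to each face bordering the chord.

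The gaps are now partitioned among the faces. A face with $j\in\{2,3\}$ sides owns vertex-disjoint gaps $u_1v_1,\dots,u_jv_j$, where the same symbol $b_i$ is assigned to $v_i$ and $u_{i+1}$, with subscripts modulo $j$. Create a task for each face. An option consists of a colour $c$ and pairs $(p_i,q_i)\in V^2$ for $1\le i\le j$, and it uses the edges described in \lref{l:spread} for each $i$. It is legal if each $(p_i,q_i)$ is a $(v_i,u_{i+1},b_i,c)$-link, the links are vertex-disjoint, and all their edges are fresh.

Each vertex and each symbol belongs to $O(\eps n)$ faces, so condition (a) follows from \lref{l:spread}. The vertices $u_i,v_i,u_i^c,v_i^c$ are distinct for all but $O(1)$ colours $c$. Given $c$, each other vertex of the $i$th link is an injective function of $p_i$ or of $q_i$. So two links meet for only a proportion $O(1/n)$ of the options. By \lref{l:base}(ii) and \lref{l:spread}, the proportion of legal options is at least
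\[
600^{-3}-1500\alpha-o(1)\ge10^{-9}.
\]
Apply \lref{l:greedy}. In each chosen link, exchange the two colours on each of its three $4$-cycles. The spine is then coloured $c,b_i,c$, and we recolour it $b_i,c,b_i$. At $v_i$ and $u_{i+1}$ this makes $b_i$ present and $c$ absent, and it does not change the symbols present at any other vertex. After doing this for the $j$ links of a face, give its $j$ gaps the colour $c$.

No gaps remain, and every symbol is present exactly once at every vertex. Put the colour of each edge outside $H_1$ in both of its cells. For each arc $(x,y)$ of $H_1$, put the symbol of its cycle in cell $(x,y)$. Together with the diagonal, this gives a Latin square $L$. Opposite arcs of $H_1$ are on different cycles that share a vertex, so $\Gamma(L)=H_1$.

\subsubsection{Switching intercalates}

Let $X$ be the light set consisting of $H_1$ and all edges used so far. Every edge outside $X$ that is coloured in $B$ has that colour in both of its cells in $L$. Call a packed cycle \emph{intact} if it avoids $X$, and let $Y$ be the set of edges of $H\setminus H_1$ in no intact cycle. Each edge of $Y$ lies on a packed cycle containing a used edge. Used edges are not frozen, so that cycle is pure. Therefore $Y\subseteq R\cap X^+$, and $Y$ is $O(\eps)$-sparse.

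Each symbol $b$ occupies the cells of only $O(\eps n)$ edges of $Y$ in $L$. Indeed, if such an edge does not have colour $b$ in $B$, then each of its ends $x$ misses $b$ or has $xx^b\in X$.

For each $xy\in Y$ create a task, and put $b=L_{xy}=L_{yx}$. The options are the triples $(c,p,q)\in S\times V^2$, which use the edges described in \lref{l:spread}. An option is legal if
\begin{itemize}
\item $(p,q)$ is a lower $(x,y,b,c)$-link,
\item its edges lie on intact cycles and have not been used before, and
\item no packed cycle through an edge of its spine has $b$ or $c$ as a colour.
\end{itemize}
Condition (a) holds by \lref{l:spread}. The last requirement excludes only $O(n^2)$ options. To see this, note that given $p$ and $q$ it rules out at most six colours $c$. Also, each vertex is on at most one packed cycle with colour $b$. So the restriction on $b$ rules out $O(1)$ values of $p$, and then $O(1)$ values of $q$ for each remaining $p$. The edges of $H$ outside intact cycles lie in $X^+$, which is $O(\eps)$-sparse. By \lref{l:base}(iii) and \lref{l:spread}, the proportion of legal options is at least $\gamma-O(\eps)\ge\gamma/2$. Apply \lref{l:greedy} for the last time.

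For each $xy\in Y$, switch the intercalates $I(x,p,c)$, $I(q,p,b)$ and $I(q,y,c)$ of its link. Cells $(x,p)$ and $(q,y)$ then contain $c$, while $(q,p)$ and $(x,y)$ contain $b$. Switch this intercalate too. Finally, for every intact cycle switch its intercalate of upper cells. The operations for different edges of $Y$ and different intact cycles involve disjoint sets of cells, so the result is a Latin square $L'$.

We claim that $\Gamma(L')=H$. The cells of edges outside $H$, and of edges in $H_1$, are unchanged. For an edge of $Y$ exactly one cell has changed. Any other edge $e$ lies on an intact cycle $Z$, and its upper cell now contains the other colour $s$ of $Z$. We must show that its lower cell does not contain $s$. This is clear if $e$ is in no link chosen in this step. If $e$ is on a spine, its lower cell contains $b$ or $c$, and neither is a colour of $Z$. Otherwise $e$ is on a $4$-cycle $Z'$ of a link, and its lower cell contains the other colour of $Z'$. If that colour were $s$ then $Z=Z'$, since the two cycles would share an edge and both colours. But $Z'$ contains an edge of the spine and has $b$ or $c$ as a colour, so it is not packed. This proves the claim, and with it \tref{t:dense}.

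\subsection{Proof of \tref{t:sparse}}

Here it is possible to cover $H$ with few symbols and then appeal to \tref{t:CH}.

\begin{proof}[Proof of \tref{t:sparse}]
Fix an OCDC of $H$ and put $k=\lceil n/(100\log n)\rceil$, so that $\Delta\le k/100$. At most $n\Delta/k\le n/100$ of its cycles are longer than $k$. Label the others in turn from a set of $2k$ labels. For each, choose uniformly among the labels not given to an earlier cycle containing the reverse of one of its arcs. There are always at least $k$ choices. So the probability that more than $\log n$ cycles through a given vertex receive a given label is at most $(\Delta/k)^{\log n}<n^{-4}$. We may assume that this never happens.

A \emph{layer} is a union of vertex-disjoint directed cycles of length at least $3$. The arcs with one label include no opposite pair, and they can be made into a regular digraph of degree at most $\log n$ by adding arcs of the form $(v,v)$. By K\"onig's theorem they split into at most $\log n$ layers. Counting each long cycle as a layer, we have split the arcs of $H$ into $r\le n/30$ layers. Give each layer its own symbol, and put it in the cells corresponding to the arcs of the layer.

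We complete these symbols one at a time, taking the larger layers first. Let $U$ be the set of vertices missed by the current layer. If $|U|$ is odd, put the symbol in an empty diagonal cell $(v,v)$ with $v\in U$, and delete $v$ from $U$. Then find a perfect matching on $U$ among the edges whose cells are empty, and put the symbol in both cells of each matching edge.

This is always possible. Fewer than $2\Delta$ layers have more than $n/2$ arcs. For such a layer $U$ initially contains all isolated vertices, and fewer than $2\Delta$ diagonal cells are filled. After the possible deletion $|U|\ge6\Delta$, and each vertex of $U$ has at least $|U|-3\Delta\ge|U|/2$ available partners in $U$. So Dirac's theorem gives the matching. For every other layer $|U|\ge n/2-1$, at most $r$ diagonal cells are filled, and each vertex has at most $\Delta+r$ unavailable partners, so the same argument applies.

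Let $u\ge n-r$ be the number of empty diagonal cells, and put $d=n-r-2$. We have filled $rn$ cells, an even number of them off the diagonal, so $n-u\equiv rn\bmod2$. If $n$ is even, write $u=u_1+u_2$ with $u_1$ and $u_2$ even, non-negative and at most $n/2+1$. If $n$ is odd then $u-d$ is even and $2\le u-d\le r+2$, and we put $u_1=1$ and $u_2=u-d-1$. For $i=1,2$, put a new symbol in $u_i$ empty diagonal cells, and complete it by a perfect matching on the other vertices as before.

The empty cells are now placed symmetrically, with $d$ in each row. If $n$ is even then none is on the diagonal, and they form a $d$-regular graph on $V$. If $n$ is odd then exactly $d$ are on the diagonal. Representing each of these cells $(v,v)$ by an edge from $v$ to one new vertex gives a $d$-regular graph of order $n+1$. In either case \tref{t:CH} gives $d$ perfect matchings, which we fill with the $d$ remaining symbols. Opposite arcs of $H$ are in different layers, so the resulting Latin square has non-commuting graph $H$.
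\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of \cyref{c:degree}]
A realisable graph is bridgeless by \lref{l:nec}. For the converse, apply \tref{t:catlin} to each component and then use \tref{t:dense}. Deleting a bridge leaves a component with at most $\lfloor n/2\rfloor$ vertices, so a graph with a bridge has minimum degree less than $\lfloor n/2\rfloor$. Two cliques of orders $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ joined by one edge show that this bound is sharp. Finally, in almost every graph the minimum degree is at least $n/5$ and every edge lies in a triangle.
\end{proof}

\begin{proof}[Proof of \cyref{c:loops}]
The identity of a loop is isolated in its non-commuting graph. Conversely, if $z$ is isolated in $\Gamma(L)$, then renaming each symbol $L_{zx}=L_{xz}$ as $x$ gives a loop with identity $z$. No bridgeless graph has exactly one or two edges. So, by \eref{e:count}, it suffices to find a realisable graph of order $n$ with an isolated vertex and $m$ edges whenever $m=0$ or $3\le m\le\binom{n-1}2$. A cyclic group deals with $m=0$.

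For $h\le m\le\binom h2$ let $G(h,m)$ consist of the first $m$ edges of the complete graph on $\Z_h$, listed in increasing order of cyclic distance. It has minimum degree at least $2\lfloor m/h\rfloor$. It is Hamiltonian, so it has a spanning closed trail and hence an OCDC.

If $m\ge n^2/100$, apply \tref{t:dense} with $\delta=1/100$ to $G(n-1,m)$ together with an isolated vertex. Next suppose that $m_0\le m<n^2/100$, where $m_0$ is a large absolute constant. Choose an odd $h$ with $2\sqrt m\le h\le2\sqrt m+2$, so that $h\le n/2$. By \tref{t:dense}, some quasigroup of order $h$ realises $G(h,m)$, and we substitute it for the subquasigroup in \tref{t:cruse}. Finally, if $3\le m<m_0$, apply \tref{t:sparse} to a cycle of length $m$ together with $n-m$ isolated vertices.
\end{proof}

The graphs $G(n,m)$ with $\binom{n-1}2<m\le\binom n2$ are also realisable by \tref{t:dense}. They supply the remaining values in \tref{t:AW} for large $n$.

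\end{document}
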